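# A direct proof of the Feynman–Kac formula for SPDEs with nonlinear Neumann boundary conditions

Claude

*Autonomous unpublished manuscript*

Boufoussi, Van Casteren and Mrhardy showed that a generalized backward doubly stochastic differential equation yields a stochastic viscosity solution of a semi-linear SPDE with a nonlinear Neumann condition. We give a direct proof of their theorem, including the continuity of the solution. The equation is never transformed, and no result on deterministic PDEs or rough paths is used.

## 1. Introduction

Pardoux and Peng [11] introduced backward doubly stochastic differential equations (BDSDEs) to represent regular solutions of semi-linear SPDEs. Buckdahn and Ma [3] extended the representation to stochastic viscosity solutions, and Pardoux and Zhang [13] treated deterministic equations with nonlinear Neumann conditions. Boufoussi, Van Casteren and Mrhardy [2] combined the two settings in the problem

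$$\begin{cases} du+[Lu+f(t,x,u,\sigma^*D_xu)]\,dt+g(t,x,u)\,\overleftarrow{dB_t}=0, & x\in G,\\ \dfrac{\partial u}{\partial n}+h(t,x,u)=0, & x\in\partial G,\\ u(T,x)=l(x).\end{cases}\tag{1}$$

Let $(X,k)=(X^{t,x},k^{t,x})$ be the reflected diffusion with generator $L$ and its boundary process, and let $(Y,Z)=(Y^{t,x},Z^{t,x})$ solve

$$-dY_s=f(s,X_s,Y_s,Z_s)\,ds+h(s,X_s,Y_s)\,dk_s+g(s,X_s,Y_s)\,\overleftarrow{dB_s}-Z_s\,dW_s,\qquad Y_T=l(X_T).\tag{2}$$

Their main result, Theorem 4.7, says that $u(t,x)=Y^{t,x}_t$ is a stochastic viscosity solution of (1).

The proof in [2] applies the Doss–Sussmann transformation to both (1) and (2). It uses a generalized Itô–Ventzell formula, estimates for a stochastic flow and the second-order calculus of its inverse, and then invokes [13] for each path of $B$. Later work such as [14] also relies on this transformation. For equations without boundary, Diehl and Friz [6] combine it with rough paths and quadratic BSDEs. Friz, Song, Zhang and Zhang [7] avoid it by means of rough semimartingales, but do not treat the SPDE.

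Two steps of the original route need further argument. First, the transformed driver is quadratic in $z$, so it falls outside the hypotheses of [13]. Second, the proof that $u$ is continuous involves the total variation of $k^{t,x}-k^{t',x'}$, whereas only its supremum is estimated. Pardoux and Răşcanu [12] repaired the continuity proof of [13]. In the present case $u$ is random and $l$ is merely continuous, so neither mean-square continuity nor Kolmogorov's criterion is enough.

Our proof rests on two consequences of Itô's formula.

* A comparison lemma gives uniqueness and, when applied to polynomial test functions, the viscosity inequalities. This short argument (Section 4.3) replaces both transformations, the flow estimates and the appeal to [13].
* A maximum principle bounds a supremum over all starting points at once. It gives continuity and the identity $Y_s=u(s,X_s)$ together. This part is longer than the sketch in [2], for the reason just explained.

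Several ingredients are borrowed. Section 2 adapts standard arguments from [10], [11] and [15]. Doubling the variables with a boundary correction comes from the theory of viscosity solutions [1, 5]. The soft maximum is used as in Chatterjee's proof of the Sudakov–Fernique inequality [4]. Controlling a Gibbs variance by averaging over a parameter is a device from spin glass theory [8]. We have not seen the last two applied to BDSDEs.

Section 2 solves equation (2), Section 3 recalls the notion of solution for (1), and Section 4 proves the theorem.

## 2. Generalized backward doubly stochastic differential equations

### 2.1. Notation and assumptions

Let $W$ and $B$ be $d$-dimensional Brownian motions on $(\Omega_1,\mathbb P_1)$ and $(\Omega_2,\mathbb P_2)$. We work under $\mathbb P=\mathbb P_1\otimes\mathbb P_2$, and $\mathbb E_1$ denotes integration in $\omega_1$ alone. The increments on $[s,t]$ generate the completed $\sigma$-fields $\mathcal F^W_{s,t}$ and $\mathcal F^B_{s,t}$. Put

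$$\mathcal F_s=\mathcal F^W_{0,s}\vee\mathcal F^B_{s,T},\qquad \mathcal G_s=\mathcal F^W_{0,s}\vee\mathcal F^B_{0,T},\qquad \mathcal H_s=\mathcal F^W_{0,T}\vee\mathcal F^B_{s,T}.$$

Integrals in $W$ are Itô integrals for $(\mathcal G_s)$, and integrals in $B$ are backward Itô integrals for $(\mathcal H_s)$.

A random field on $\Omega_2$ is *adapted* if its values at time $s$ are $\mathcal F^B_{s,T}$-measurable. A *stopping time* is a map $\tau:\Omega_2\to[0,T]$ with $\{\tau\ge s\}\in\mathcal F^B_{s,T}$. It is $\mathcal G_0$-measurable and is a stopping time for $(\mathcal H_s)$, so both kinds of integral can be restricted to $[\tau,T]$. The last time at which something happens is understood to be $0$ if it never happens.

The bounded domain is $G=\{\phi>0\}\subset\mathbb R^n$, where $\phi\in C^2_b$, $\partial G=\{\phi=0\}$ and $|\nabla\phi|=1$ on $\partial G$. We write $\partial/\partial n=\langle\nabla\phi,D_x\rangle$ and $L=\frac12\operatorname{tr}(\sigma\sigma^*D_{xx})+\langle b,D_x\rangle$. The assumptions are as follows.

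**(H1)** The real fields $f(t,x,y,z)$ and $h(t,x,y)$, $x\in\overline G$, are continuous and adapted. They are Lipschitz and of linear growth in $(x,y,z)$, uniformly in $(\omega_2,t)$.

**(H2)** The functions $\sigma$ and $b$ are Lipschitz, and $l$ is continuous on $\overline G$.

**(H3)** The $\mathbb R^d$-valued function $g(t,x,y)$ is continuous, with bounded continuous first and second derivatives in $(x,y)$.

These are the hypotheses of [2], without the third derivative of $g$ in $y$. As in the construction of the flow in [2], we regard $g$ as defined for all $x\in\mathbb R^n$. The letter $K$ denotes a common Lipschitz and growth constant.

An *Itô process* on $[t,T]$ is a continuous process $\Xi$, with $\Xi_s$ measurable for $\mathcal F_s$, such that

$$-d\Xi=dA+\gamma\,\overleftarrow{dB}-\zeta\,dW.$$

Here $A$ is continuous with finite variation, and $\gamma,\zeta$ are almost surely square integrable. We call $dA$ the *drift*, $\gamma$ the *$B$-coefficient* and $\zeta$ the *$W$-coefficient*; note the sign convention. The process is *tame* if $\Xi$ and $\gamma$ are bounded and $\mathbb E\int_t^T(|dA|+|\zeta|^2ds)<\infty$.

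### 2.2. Reflected diffusions

By Lions and Sznitman [10], each $(t,x)\in[0,T]\times\overline G$ determines a unique continuous pair $(X,k)$, adapted to $(\mathcal F^W_{t,s})$, such that $X\in\overline G$, $k$ is non-decreasing and grows only when $X\in\partial G$, and

$$dX=b(X)\,ds+\sigma(X)\,dW+\nabla\phi(X)\,dk,\qquad X_t=x,\quad k_t=0.$$

Since $d\phi(X)=L\phi(X)\,ds+dk+\sigma^*\nabla\phi(X)\,dW$, the variable $k_T$ has all exponential moments.

Let $\kappa_0=\|D^2\phi\|_\infty$. Taylor's formula gives $2\langle x-x',\nabla\phi(x)\rangle\le\kappa_0|x-x'|^2$ for $x\in\partial G$ and $x'\in\overline G$. For two reflected diffusions, the process

$$\rho=e^{-\kappa_0(\phi(X)+\phi(X'))}|X-X'|^2$$

therefore has non-positive boundary terms, and

$$d\rho\le C\rho\,ds+\zeta^\rho\,dW,\qquad|\zeta^\rho|\le C\rho.\tag{3}$$

The same computation for $e^{-\kappa_0\phi(X)}|X-x|^2$ gives

$$\mathbb E|X^{t,x}_s-x|^2\le C(s-t).\tag{4}$$

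### 2.3. Comparison, existence and uniqueness

**Lemma 2.1.** *Let $\Xi$ be an Itô process, one of whose coordinates may be time. Let $\Phi$ be a possibly random $C^2$ function such that $\Phi(\Xi_s)$ and $\Phi'(\Xi_s)$ are $\mathcal F_s$-measurable. Then*

$$-d\Phi(\Xi)=\Phi'(\Xi)(-d\Xi)+\tfrac12\operatorname{tr}[\Phi''(\Xi)(\gamma\gamma^*-\zeta\zeta^*)]\,ds.$$

**Proof.** On an interval $[t_i,t_{i+1}]$ of a partition, write the increment of $\Xi$ as $\delta^W-\delta^B-\delta^A$. Expand $\Phi$ at $\Xi_{t_i}$, and move the derivative multiplying $\delta^B$ to the right endpoint. The mixed terms in $\delta^W,\delta^B$ cancel, and the increment of $\Phi(\Xi)$ is

$$\Phi'_i\delta^W-\Phi'_{i+1}\delta^B-\Phi'_i\delta^A+\tfrac12\Phi''_i(\delta^W,\delta^W)-\tfrac12\Phi''_i(\delta^B,\delta^B),$$

up to errors whose sum tends to $0$ in probability. Since $\Phi'_i$ is $\mathcal G_{t_i}$-measurable and $\Phi'_{i+1}$ is $\mathcal H_{t_{i+1}}$-measurable, each of the five sums converges to the corresponding integral. □

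**Lemma 2.2.** *Let $\tau$ be a stopping time, and let $\Delta$ be a real Itô process on $[t,T]$ with drift $a\,ds+c\,dk$. Assume that $\Delta_T\le0$ and*

$$\mathbb E\Big[\sup_{s\ge t\vee\tau}\Delta_s^2+\int_{t\vee\tau}^T|\zeta|^2ds\Big]<\infty.$$

*Assume also that, on $\{s>\tau,\ \Delta_s>0\}$,*

$$a\le K(\Delta+|\zeta|),\qquad c\,dk\le K\Delta\,dk,\qquad|\gamma|\le K\Delta.$$

*Then $\Delta\le0$ on $[t\vee\tau,T]$.*

**Proof.** Let $\Phi(r)=r^3/(1+r)$ for $r\ge0$ and $\Phi(r)=0$ for $r\le0$. This is a $C^2$ function with $2\Phi\le r\Phi'\le3\Phi$ and $2\Phi\le r^2\Phi''\le6\Phi$. Put $w=e^{\lambda s+\kappa\phi(X)}$ with $\kappa=3K$. For $s>\tau$, the drift of $w\Phi(\Delta)$ is at most

$$w\big[(C-\lambda)\Phi+C\Phi'|\zeta|-\tfrac12\Phi''|\zeta|^2\big]ds+w\big[K\Delta\Phi'-\kappa\Phi\big]dk,$$

with $C$ independent of $\lambda$. As $\Phi'^2\le\frac92\Phi\Phi''$, both brackets are non-positive for large $\lambda$. The stochastic integrals over $[s\vee\tau,T]$ have mean zero by the Burkholder–Davis–Gundy inequality. Hence $\mathbb E[w_{s\vee\tau}\Phi(\Delta_{s\vee\tau})]\le0$ for every $s\ge t$. □

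**Theorem 2.3.** *Equation (2) has a unique solution with $(Y_s,Z_s)$ measurable for $\mathcal F_s$ and $\mathbb E[\sup Y^2+\int|Z|^2ds]<\infty$. Moreover, $Y^{t,x}_t$ is $\mathcal F^B_{t,T}$-measurable.*

**Proof.** Uniqueness follows from Lemma 2.2. For existence we iterate, starting from $(0,0)$. Given processes $(y,z)$, put

$$\Theta_s=l(X_T)+\int_s^Tf\,dr+\int_s^Th\,dk+\int_s^Tg\,\overleftarrow{dB},$$

with the coefficients evaluated along $(X,y,z)$. Define $Z$ by the martingale representation of $\Theta_t$ in $(\mathcal G_s)$, and set

$$Y_s=\mathbb E[\Theta_s\mid\mathcal G_s]=\Theta_s-\int_s^TZ\,dW.$$

The variable $\Theta_s$ does not involve the increments of $B$ before $s$. By independence, neither does $Y_s$, and hence neither does $Z$ on $[s,T]$. This gives the required measurability. Likewise no iterate involves the increments of $W$ before $t$. By induction, $\sup|Y|$ and $\int|Z|^2ds$ have moments of all orders.

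Let bars denote differences of successive iterates, and let $a_s=s+k_s$. Lemma 2.1 gives

$$\mathbb E\int e^{\lambda a}(\lambda\bar Y^2da+|\bar Z|^2ds)\le\mathbb E\int e^{\lambda a}\big(2K|\bar Y||\bar y|\,da+2K|\bar Y||\bar z|\,ds+K^2\bar y^2ds\big).$$

For $\lambda=1+6K^2$, Young's inequality shows that $\mathbb E\int e^{\lambda a}(4K^2\bar Y^2da+|\bar Z|^2ds)$ is at least halved at each step. By the Cauchy–Schwarz and Doob inequalities, every integral in (2) then converges in $L^2$, uniformly in time. The limit is the required solution. □

## 3. Viscosity solutions

The notion of solution in [2, 3] is formulated through the backward Stratonovich flow of $g$. In Itô form,

$$\eta(t,x,y)=y+\int_t^Tg(s,x,\eta(s,x,y))\,\overleftarrow{dB_s}+\frac12\int_t^T\langle g,D_yg\rangle(s,x,\eta(s,x,y))\,ds.\tag{5}$$

It presupposes that $\eta$ and its first two derivatives in $(x,y)$ are jointly continuous, and that $y\mapsto\eta(t,x,y)$ is an increasing bijection of $\mathbb R$; see [9] for the regularity theory of flows. We keep this framework, which is needed to state the definition. It is used only in Section 4.3, and no bound on $\eta$ is required.

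For a test function $\theta\in C^{1,2}([0,T]\times\mathbb R^n)$, put $\psi(t,x)=\psi_\theta(t,x)=\eta(t,x,\theta(t,x))$ and

$$\begin{aligned}\mathcal A_\theta&=-D_y\eta(t,x,\theta)D_t\theta-L\psi-f(t,x,\psi,\sigma^*D_x\psi)+\tfrac12\langle g,D_yg\rangle(t,x,\psi),\\ \mathcal B_\theta&=-\frac{\partial\psi}{\partial n}-h(t,x,\psi).\end{aligned}$$

Given a field $u$, consider the following condition at a point $(t,x)\in(0,T)\times\overline G$.

**(V)** If $u-\psi_\theta$ has a local maximum equal to $0$ at $(t,x)$, then $\mathcal A_\theta(t,x)\le0$ when $x\in G$, and $\min(\mathcal A_\theta,\mathcal B_\theta)(t,x)\le0$ when $x\in\partial G$.

**Definition 3.1.** A continuous adapted field $u$ is a *stochastic viscosity subsolution* of (1) if $u(T,\cdot)\le l$ and (V) holds at $(\tau,\xi)$ almost surely on $\{0<\tau<T\}$, for every stopping time $\tau$ and all $\mathcal F^B_{\tau,T}$-measurable random points $\xi$ and test functions $\theta$. *Supersolutions* are defined by reversing the inequalities and exchanging maxima with minima. A *solution* is both a subsolution and a supersolution.

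We shall prove (V) for all points and test functions outside a single null set, so their measurability will play no role.

## 4. Generalized BDSDEs and SPDEs with nonlinear Neumann boundary conditions

### 4.1. A maximum principle

The next lemma bounds a family of processes uniformly in $\omega_1$. We replace the supremum by a soft maximum, whose Itô correction is a large multiple of a variance. After a linear perturbation, this term is dominated by second derivatives in the perturbation parameter. Averaging over the parameter leaves only first derivatives, which are bounded.

**Lemma 4.1.** *Fix a stopping time $\tau$ and constants $C_0\ge1$ and $\mu_1,\dots,\mu_m>0$. Write $|v|_\mu^2=\sum\mu_jv_j^2$. Consider a countable family of tame Itô processes $(\Lambda,V)$ in $\mathbb R\times\mathbb R^m$, each on its own deterministic interval $[t,T]$.*

*For $p\in[-1,1]^m$, let $dA,\gamma,\zeta$ be the coefficients of $\Lambda^p=\Lambda+\langle p,V\rangle$. Assume that $\Lambda^p_T\le C_0$ and that, on $\{s>\tau,\ \Lambda^p_s>0\}$:*

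(a) *$dA\le C_0(1+\Lambda^++|\zeta|^2)\,ds$;*

(b) *$\mu_j|V_j|\le C_0(1+\Lambda^+)$ for every $j$;*

(c) *$\gamma=\Gamma(V)$, where $\Gamma$ is a function on a subset of $\mathbb R^m$, depending only on $(p,s,\omega_2)$, with $|\Gamma(v)|\le|v|_\mu$ and $|\Gamma(v)-\Gamma(v')|\le|v-v'|_\mu$.*

*Then for every $r\ge1$ there is a subset of $\Omega_2$, of probability at least $\mathbb P(\tau=0)-C/r$, on which all the processes $\Lambda$ stay at most $r$, $\mathbb P_1$-almost surely. The constant $C$ depends only on $C_0$, $m$ and $T$.*

**Proof.** It suffices to treat a finite family. Below, sums and maxima run over the members defined at time $s$. For $\beta\ge2C_0$, put

$$F_s(p)=\frac1\beta\log\Big(e^\beta+\sum\mathbb E_1e^{\beta\Lambda^p_s}\Big),\qquad M_s=1\vee\max\operatorname*{ess\,sup}_{\omega_1}\Lambda_s.$$

Then $F_s(0)\to M_s$ boundedly as $\beta\to\infty$.

Take one copy of $\Omega_1$ for each member, with weight $e^{\beta\Lambda^p_s}d\mathbb P_1$. Add a point of weight $e^\beta$, at which $V,A,\gamma,\zeta$ vanish. Let $\langle\cdot\rangle$ and $\operatorname{Var}$ denote mean and variance for the normalized measure. Differentiation in $p$ gives

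$$\partial_jF=\langle V_j\rangle,\qquad\partial_j^2F=\beta\operatorname{Var}V_j.$$

Apply Lemma 2.1 to $e^{\beta\Lambda^p}$ and take $\mathbb E_1$. This removes the integral in $W$ and commutes with the integral in $B$. Taking the logarithm, we obtain

$$-dF=\Big\langle dA-\frac\beta2|\zeta|^2ds\Big\rangle+\frac\beta2\operatorname{Var}\gamma\,ds+\langle\gamma\rangle\,\overleftarrow{dB}\tag{6}$$

between the starting times. When $s$ decreases past a starting time, a member leaves the sum, which only lowers $F$.

On $\{\Lambda^p\le0\}$ the normalized density is at most $e^{-\beta}$. By tameness, this set contributes errors of total expectation $O(\beta e^{-\beta})$ to what follows, uniformly in $p$. Up to these errors, for $s>\tau$, the first term of (6) is at most $2C_0M\,ds$ by (a). A variance is half the mean square difference of two independent samples, so (c) gives

$$\beta\operatorname{Var}\gamma\le\sum_j\mu_j\,\partial_j^2F.$$

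By (b), the average of each summand over $p_j$ satisfies

$$\frac12\int_{-1}^1\mu_j\,\partial_j^2F\,dp_j=\frac{\mu_j}2\Big[\langle V_j\rangle\Big]_{p_j=-1}^{p_j=1}\le2C_0M.$$

Now average (6) over the cube, integrate from a stopping time $\tau'\ge\tau$ to $T$, and take expectations. By convexity, the average of $F(p)$ is at least $F(0)$. Letting $\beta\to\infty$ yields

$$\mathbb EM_{\tau'}\le C_0+(m+2)C_0\,\mathbb E\int_{\tau'}^TM_s\,ds.$$

Gronwall's lemma, with $\tau'=s\vee\tau$, bounds the integral on the right. Thus $\mathbb EM_{\tau'}\le C$ for every $\tau'\ge\tau$.

Given a finite set of times, let $\tau'$ be the larger of $\tau$ and the last of these times at which $M>r$. The probability that $\tau=0$ and such a time exists is at most $C/r$. Exhausting a countable dense set of times that contains $T$, and using the continuity of $\Lambda$, finishes the proof. □

### 4.2. Continuity of the solution

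We first truncate the coefficients. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For an integer $N>\max|l|$, replace $g,h,f$ by

$$\chi(y/N)\,g,\qquad\chi(y/N)\,h,\qquad f-(1-\chi(y/N))f(t,x,y,0).$$

On $\overline G$ their growth and Lipschitz constants are bounded independently of $N$. Lemma 2.2, applied to $\pm Y-2N$, gives $|Y|\le2N$ for the truncated equation. In particular $Y$ is tame.

Fix a countable dense product set $\mathcal D\subset[0,T]\times\overline G$ whose set of times contains $0$ and $T$.

**Proposition 4.2.** *For almost every $\omega_2$ there is a continuous, concave, non-decreasing function $\varpi$, with $\varpi(0)=0$, such that any two solutions of the truncated equation started from $(t,x),(t',x')\in\mathcal D$ satisfy*

$$|Y_s-Y'_s|\le\varpi(|X_s-X'_s|),\qquad s\ge t\vee t',\quad\mathbb P_1\text{-a.s.}$$

**Proof.** Fix a small $\varepsilon>0$. Constants $C$ may depend on $N$, and constants $C_\varepsilon$ also on $\varepsilon$. None depends on the starting points.

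*Step 1: the processes.* Extend $h$ to all $x$ by $\min_{x'\in\overline G}(h(s,x',y)+K|x-x'|)$, and to $s>T$ by its value at $T$. Convolve with a smooth kernel that involves only later times. This gives a smooth adapted field $H$. On the bounded sets used below, $|H|\le C$ and its first two derivatives are at most $C_\varepsilon$. Let $\tau$ be the last time at which $|H-h|>\varepsilon$ somewhere in $\overline G\times[-2N,2N]$. We take the kernel narrow enough that $\mathbb P(\tau>0)\le\varepsilon$.

Let $\log_*$ be a $C^2$ function on $\mathbb R$ that equals $\log$ on $[1,\infty)$ and is non-positive elsewhere. For each ordered pair of starting points, put $\bar\phi=\phi(X)-\phi(X')$ and

$$\begin{aligned}J&=Y-Y'+H(s,X,Y)\,\bar\phi,& R&=\lambda e^{\lambda(T-s)}\rho,\\ \Pi&=\alpha(Y^2+Y'^2)+\kappa(\phi(X)+\phi(X')),\qquad& V&=\alpha\,(1,X,Y,Y',X-X'),\\ \Lambda&=\log_*(J/\varepsilon)+\Pi-R-c_0.\end{aligned}$$

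The correction in $J$ cancels the leading boundary terms of $Y-Y'$. The penalty $R$ keeps $X$ close to $X'$, and $\Pi$ supplies negative drift.

The constants $\alpha\le1$ and $\kappa$ will not depend on $\varepsilon$, and $c_0$ is an upper bound for $\Pi+\langle p,V\rangle$. Since $|J|\le C$, the inequality $\Lambda^p>0$ forces $J>\varepsilon$ and $R\le\log(C/\varepsilon)$. Given $\delta>0$, we can therefore take $\lambda$ so large that

$$\Lambda^p>0\quad\Longrightarrow\quad J>\varepsilon\ \text{ and }\ |X-X'|\le\delta.\tag{7}$$

For small $\delta$, the right side is impossible at time $T$, because $l$ is uniformly continuous. Hence $\Lambda^p_T\le0$.

In Steps 2 and 3 we work on $\{s>\tau,\ \Lambda^p_s>0\}$. We write $o(1)$ for quantities that tend uniformly to $0$ with $\delta$, for fixed $\varepsilon$.

*Step 2: the drift.* Primes on $f,g,h$ indicate evaluation along the second solution. Since $L\phi$ and $\sigma^*\nabla\phi$ are uniformly continuous on $\overline G$, Lemma 2.1 gives

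$$\begin{aligned}-dJ={}&[f-f'+o(1)(1+|Z|^2)]\,ds+[h-H+o(1)]\,dk+[H-h']\,dk'\\&+[g-g'+\bar\phi\,gD_yH]\,\overleftarrow{dB}-[Z-Z'+o(1)(1+|Z|)]\,dW.\end{aligned}$$

For small $\delta$ we have $|X-X'|+|Y-Y'|\le2J$, so both boundary coefficients are at most $CJ$. Let $\xi$ be the $W$-coefficient of $\log J$. Then $|Z-Z'|\le J|\xi|+o(1)(1+|Z|)$, and the drift of $\log J$ is at most

$$[C+|\xi|^2+o(1)|Z|^2]\,ds+C(dk+dk').$$

Put $Q=|Z|^2+|Z'|^2$, and let $C'$ denote constants that may also depend on $\alpha$ and $\kappa$. The process $\Pi+\langle p,V\rangle$ has drift at most

$$(C'-\tfrac\alpha2Q)\,ds+(C-\kappa)(dk+dk'),$$

and its $W$-coefficient has norm at most $C'+C\alpha\sqrt Q$. By (3), $-R$ has drift at most $(C-\lambda)R\,ds$, and its $W$-coefficient has norm at most $CR$. These two $W$-coefficients and $\xi$ add up to $\zeta$, so

$$|\xi|^2\le3|\zeta|^2+C'+C\alpha^2Q+CR^2.$$

Altogether,

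$$dA\le\Big[C'+3|\zeta|^2+\big(C\alpha^2+o(1)-\tfrac\alpha2\big)Q+(C+CR-\lambda)R\Big]ds+(C-\kappa)(dk+dk').$$

Choose $\alpha$ small and $\kappa$ large, independently of $\varepsilon$. Then take $\delta$ small and finally $\lambda$ large, recalling that $R\le\log(C/\varepsilon)$. We obtain $dA\le(C'+3|\zeta|^2)\,ds$, which is (a). From now on $\alpha$ and $\kappa$ are absorbed in $C$.

*Step 3: the $B$-coefficient.* Use the variables $(x,y,y',\bar x)$, where $\bar x=x-x'$. The $B$-coefficient of $\Pi+\langle p,V\rangle$ is bounded and Lipschitz, with constant $C$. That of $\log J$ is $\gamma_0+\nu/J$, where

$$\gamma_0=\int_0^1D_yg(s,x,y'+r(y-y'))\,dr,\qquad\nu=g(s,x,y')-g(s,x-\bar x,y')+(gD_yH-\gamma_0H)\,\bar\phi.$$

By (H3), $\gamma_0$ is also bounded and Lipschitz with constant $C$. For $|\bar x|\le\delta$, the function $\nu$ and its derivatives in $(x,y,y')$ are at most $C_\varepsilon\delta$, and its derivative in $\bar x$ is at most $C_\varepsilon$. Moreover, $J$ is $C_\varepsilon$-Lipschitz.

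Hence, on the set in (7), $\nu/J$ is at most $C_\varepsilon\delta$, and its Lipschitz constants are $C_\varepsilon\delta$ in $(x,y,y')$ and $C_\varepsilon$ in $\bar x$. For small $\delta$, condition (c) therefore holds with $\mu_j=C_\varepsilon$ for the coordinates of $X-X'$ and $\mu_j=C$ for the others. Since $|X-X'|\le\delta$, condition (b) holds with a constant independent of $\varepsilon$.

*Step 4: conclusion.* Apply Lemma 4.1 with $r=\frac12\log(1/\varepsilon)$. On an event of $\Omega_2$ whose probability tends to $1$ as $\varepsilon\to0$, all pairs satisfy $J\le C\sqrt\varepsilon\,e^{R}$ at all times. Using both orders of a pair, we find $\delta_\varepsilon>0$ such that, on this event,

$$|X_s-X'_s|\le\delta_\varepsilon\quad\Longrightarrow\quad|Y_s-Y'_s|\le C\sqrt\varepsilon.$$

Almost every $\omega_2$ lies in this event for infinitely many $\varepsilon=1/j$. Let $\varpi(a)$ be the infimum of $C\sqrt\varepsilon+4Na/\delta_\varepsilon$ over those $\varepsilon$. □

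**Proposition 4.3.** *There is a continuous adapted field $u$ on $[0,T]\times\overline G$ such that, for every $(t,x)$, the solution of (2) satisfies almost surely*

$$Y^{t,x}_s=u(s,X^{t,x}_s),\qquad t\le s\le T.\tag{8}$$

**Proof.** *Step 1: the truncated equation.* Put $u_N(s,z)=Y^{s,z}_s$ on $\mathcal D$. For $(t,x),(s,z)\in\mathcal D$ with $t\le s$, Proposition 4.2 gives

$$|Y^{t,x}_s-u_N(s,z)|\le\varpi(|X^{t,x}_s-z|).\tag{9}$$

By Jensen's inequality and (4),

$$|\mathbb E_1Y^{t,x}_s-u_N(s,z)|\le\varpi\big(|x-z|+C\sqrt{s-t}\big).$$

Given any point $(s_0,z_0)$, choose $(t,x)\in\mathcal D$ near it with $t<s_0$, or with $t=0$ if $s_0=0$. Since $s\mapsto\mathbb E_1Y^{t,x}_s$ is continuous, the oscillation of $u_N$ at $(s_0,z_0)$ is at most $2\varpi(|x-z_0|+C\sqrt{s_0-t})$. It is therefore zero, and $u_N$ extends to a continuous adapted field.

Letting $z\to X^{t,x}_s$ in (9) gives (8) for starting points in $\mathcal D$. We can enlarge $\mathcal D$ to contain any other starting point without changing $u_N$.

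*Step 2: a bound independent of $N$.* In this step constants do not depend on $N$. Apply Lemma 4.1, with $\tau=0$ and starting points in $\mathcal D$, to

$$\Lambda=(2+\kappa\phi(X))Y-c_0,\qquad V=(1,X,Y,\phi(X)Y),$$

where $\kappa\ge1$. With $p=(p_0,p_1,p_2,p_3)$ we have

$$\Lambda^p=w(X)Y+p_0+\langle p_1,X\rangle-c_0,\qquad w=2+p_2+(\kappa+p_3)\phi\ge1.$$

Once $\kappa$ is fixed, choose $c_0$ so large that $\Lambda^p>0$ forces $Y\ge1$. On this set $|V|\le CY\le C(1+\Lambda^+)$, which is (b).

The coefficient of $dk$ in the drift is

$$wh-(\kappa+p_3)Y-\langle p_1,\nabla\phi\rangle.$$

Since $w\le3$ on $\partial G$, it is non-positive for large $\kappa$. The coefficient of $ds$ is at most $C(Y+|Z|)$, and $|Z|\le|\zeta|+CY$. This proves (a).

Finally, $\gamma=wg$ satisfies $|\gamma|\le C|V|$. It is a Lipschitz function of $V$, because $g$ is Lipschitz with linear growth and

$$|\phi(x)-\phi(x')|\,|y'|\le|\phi(x)y-\phi(x')y'|+C|y-y'|.$$

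This proves (c). The same argument applies to $-Y$. Taking $r=N$, we get $\mathbb P(\max|u_N|>N)\le C/N$ for large $N$.

*Step 3: removing the truncation.* Let $\tau_N$ be the last time at which $\max_x|u_N(s,x)|>N$. After $\tau_N$, the truncated and original coefficients agree along the truncated solution. Lemma 2.2, applied to the difference of the two solutions and to its negative, shows that they coincide on $[t\vee\tau_N,T]$. By Step 2, $\mathbb P(\tau_N=0)\to1$. Setting $u=u_N$ on $\{\tau_N=0\}$ therefore defines, consistently, a continuous field satisfying (8). It is adapted by Theorem 2.3. □

### 4.3. Existence of stochastic viscosity solutions

We now compare $u$ with a test field. Their equations have the same noise coefficient $g$, so Lemma 2.2 applies directly.

**Proposition 4.4.** *Let $\theta$ be a deterministic test function with $\theta(T,\cdot)\ge l$. Almost surely, the following implication holds: if $\mathcal A_\theta\ge0$ on the set $\{u>\psi_\theta\}$, and $\mathcal B_\theta\ge0$ at the points of this set with $x\in\partial G$, then the set is empty.*

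**Proof.** Fix $(t,x)$. Put $U_s=(X_s,\theta(s,X_s))$ and $\Psi_s=\eta(s,U_s)=\psi(s,X_s)$. We claim that

$$-d\Psi=(f+\mathcal A_\theta)\,ds+(h+\mathcal B_\theta)\,dk+g\,\overleftarrow{dB}-\sigma^*D_x\psi\,dW,\tag{10}$$

where $f,g,h$ are evaluated along $(s,X_s,\Psi_s,\sigma^*D_x\psi)$. To see this, split an increment of $\Psi$ as

$$[\eta(t_{i+1},U_{t_{i+1}})-\eta(t_{i+1},U_{t_i})]+[\eta(t_{i+1},U_{t_i})-\eta(t_i,U_{t_i})].$$

The field $\eta$ depends only on $B$, and $U$ depends only on $W$. Hence the ordinary Itô formula applies to the first bracket, and (5) applies to the second. As the mesh tends to $0$, the integrands converge uniformly, almost surely. Thus

$$d\Psi=\big[D_y\eta\,D_t\theta+L\psi-\tfrac12\langle g,D_yg\rangle\big]ds+\frac{\partial\psi}{\partial n}\,dk+\sigma^*D_x\psi\,dW-g\,\overleftarrow{dB},$$

which is (10).

Let $\tau_j$ be the last time $s$ at which either the hypothesis of the implication fails at some point $(s,x')$, or $\max_{\overline G}(|\psi|+|D_x\psi|)(s,\cdot)>j$. These are strict inequalities between continuous adapted fields, so $\tau_j$ is a stopping time.

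By (8), the process $\Delta=Y-\Psi$ equals $(u-\psi)(s,X_s)$. Therefore $\mathcal A_\theta\,ds$ and $\mathcal B_\theta\,dk$ are non-negative on $\{s>\tau_j,\ \Delta_s>0\}$. Subtracting (10) from (2) and using the Lipschitz bounds, we see that Lemma 2.2 applies. It gives $u(t,x)\le\psi(t,x)$ almost surely on $\{\tau_j=0\}$.

Whenever the hypothesis of the implication holds, $\tau_j=0$ for large $j$. Letting $(t,x)$ run through $\mathcal D$ and using continuity completes the proof. □

We can now prove Theorem 4.7 of [2].

**Theorem 4.5.** *Under (H1)–(H3), the field $u(t,x)=Y^{t,x}_t$ has a continuous adapted version, which is a stochastic viscosity solution of (1). The viscosity inequalities hold for all points and all test functions outside a single null set.*

**Proof.** Take $u$ from Proposition 4.3; it satisfies $u(T,\cdot)=l$. Fix $\omega_2$ such that Proposition 4.4 holds for all polynomials with rational coefficients that are at least $l$ at time $T$. Define the continuous function $v$ by $\eta(t,x,v(t,x))=u(t,x)$. Then $u-\psi_\theta$ and $v-\theta$ have the same sign, for every $\theta$.

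Suppose that (V) fails for some $\theta$ at a point $q=(t_0,x_0)$ with $0<t_0<T$. Then $v-\theta$ has a local maximum equal to $0$ at $q$, and $\mathcal A_\theta(q)>0$. If $x_0\in\partial G$, we also have $\mathcal B_\theta(q)>0$. Add to $\theta$ a large multiple of $(t-t_0)^2+|x-x_0|^4$. This preserves these properties and makes $v<\theta$ everywhere except at $q$.

Choose rational polynomials $\theta_j$ that converge to $\theta$ in $C^{1,2}([0,T]\times\overline G)$ and satisfy $\theta_j(q)<\theta(q)$. The sets

$$O_j=\{v>\theta_j\}=\{u>\psi_{\theta_j}\}$$

contain $q$ and shrink to it. Moreover, $\mathcal A_{\theta_j}\to\mathcal A_\theta$ and $\mathcal B_{\theta_j}\to\mathcal B_\theta$ uniformly.

For large $j$, the set $O_j$ therefore misses $\{t=T\}$, so $\theta_j(T,\cdot)\ge l$. Also $\mathcal A_{\theta_j}>0$ on $O_j$, and $\mathcal B_{\theta_j}>0$ at any point of $O_j$ with $x\in\partial G$. Proposition 4.4 says that $O_j$ is empty, which contradicts $q\in O_j$.

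Thus $u$ is a subsolution. The supersolution property follows in the same way, with $\Psi-Y$ in place of $Y-\Psi$. □
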